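\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\APX}{\operatorname{APX}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tight Bi-Criteria Bounds for $k$-Means++\\ in Euclidean and General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means++, or $D^\ell$-sampling, when it selects $k+\Delta$ centers and is compared with the best $k$ centers. Kaplan and Naori showed that for metric $k$-median the approximation ratio is exactly $2B_{k,\Delta}$, where $B_{k,\Delta}\sim\ln(k/(\Delta+1))$ is given by a simple urn process. For $k$-means they left a constant-factor gap, which Reddy closed for Euclidean space and $\Delta=0$.

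We determine the ratio for every exponent $\ell\le2$, in both Euclidean and general metric spaces, up to an additive error that tends to zero as $k/(\Delta+1)$ grows. It is $2B_{k,\Delta}\pm O(1/B_{k,\Delta})$ in Euclidean space and $\max\{2,2^\ell\}B_{k,\Delta}\pm O(1/B_{k,\Delta})$ in general metrics. For metric $k$-means the ratio is \emph{exactly} $4B_{k,\Delta}$ whenever $\Delta+1$ is at most a small constant fraction of $k$.

The upper bounds follow from one inequality that holds input by input. In Euclidean space, it says that the algorithm loses only a factor $B_{k,\Delta}+O(1/B_{k,\Delta})$ against an oracle that knows the clusters and picks a uniformly random center from each. This inequality fails for every $\ell>2$. For large $\ell$, we show that the coefficient of $\ln(k/(\Delta+1))$ is $\Theta(3^\ell)$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite multiset of points in a metric space, and let $\ell>0$. The cost of a set $C$ of centers is $\sum_{x\in X}d(x,C)^\ell$, and the $k$-clustering problem asks for $k$ centers of least cost. The exponents $\ell=1$ and $\ell=2$ give $k$-median and $k$-means. The $k$-means++ algorithm of Arthur and Vassilvitskii~\cite{AV07} starts from a uniformly random point, and then repeatedly adds a point drawn with probability proportional to its current cost. It is the standard way to initialize $k$-means in practice.

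The algorithm is often run for $k+\Delta$ steps, either because the right number of clusters is unknown or because the output will be pruned later. Its expected cost is then compared with the optimum for $k$ centers. For Euclidean $k$-means and $\Delta=0$, the ratio was shown to lie between $2\ln k$ and $8(\ln k+2)$ in~\cite{AV07}. Makarychev, Reddy, and Shan~\cite{MRS20} replaced $8$ by $5$, and proved that the ratio is $\Theta(\log(k/\Delta))$ for $1\le\Delta\le k/2$.

Two recent papers have made this picture much sharper. Kaplan and Naori~\cite{KN26} identified a function $B=B_{k,\Delta}$ that governs the dependence on $k$ and $\Delta$. It satisfies
\begin{equation}\label{eq:B}
B_{k,0}=1+H_{k-1},\qquad
B_{k,\Delta}=\ln\frac k\Delta-\ln\ln\frac k\Delta+O(1)\quad\text{for }1\le\Delta\le k/3,
\end{equation}
where $H_j$ is the $j$th harmonic number. They proved that the ratio for metric $k$-median is exactly $2B$. For $k$-means, they placed it in $[2B,\,2.618B]$ in Euclidean space and in $[4B,\,4.383B]$ in general metrics. Reddy~\cite{Red26} found the exact ratio for Euclidean $k$-means with $\Delta=0$. It equals $2B_{k,0}$ for $k\ge19$.

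These results leave the leading constant open for Euclidean $k$-means as soon as one extra center is sampled. They also leave it open for metric $k$-means with any $\Delta$, and for Euclidean $k$-median with $\Delta\ge1$.

\subsection{Our Results}

We find the leading constant in all of these cases, and we find the lower-order terms as well. Write $\APX_{k,\Delta}$ for the approximation ratio. For every $0<\ell\le2$, every $k$, and every $\Delta$, we prove (Theorem~\ref{thm:ratio}) that
\[
\APX_{k,\Delta}=\beta_\ell B\pm O(1/B),\qquad
\beta_\ell=\begin{cases}2&\text{in Euclidean space,}\\ \max\{2,2^\ell\}&\text{in general metrics.}\end{cases}
\]
In general metrics with $1<\ell\le2$, the error term disappears once $k\ge C_\ell(\Delta+1)$. In particular, the ratio for metric $k$-means is then exactly $4B_{k,\Delta}$. Table~\ref{tab} compares our bounds with those of~\cite{KN26}.

\begin{table}[h]
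\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Setting & Exponent & Previous bounds & This paper\\ \hline
Metric & $\ell=2$ & $[4B,\ 4.383B]$ & exactly $4B$ \ $(*)$\\
Metric & $1<\ell<2$ & $[2^\ell B,\ \min\{4.383,\,3^{\ell-1}+2^\ell\}B]$ & exactly $2^\ell B$ \ $(*)$\\
Metric, $\Delta>0$ & $0<\ell<1$ & $[2^\ell B,\ 2B]$ & $2B-O(1/B)$\\ \hline
Euclidean, $\Delta>0$ & $\ell=2$ & $[2B,\ 2.618B]$ & $2B+O(1/B)$\\
Euclidean, $\Delta>0$ & $1<\ell<2$ & $[2^{\ell/2}B,\ 2.618B]$ & $2B\pm O(1/B)$\\
Euclidean, $\Delta>0$ & $0<\ell\le1$ & $[2^{\ell/2}B,\ 2B]$ & $2B-O(1/B)$\\ \hline
Both & $\ell>2$ & between $2^{\ell/2}B$ or $2^\ell B$, and $O(3^\ell)B$ & $\Theta(3^\ell)B$ \ $(*)$\\ \hline
\end{tabular}
\caption{The approximation ratio with $k+\Delta$ centers. Entries marked $(*)$ require $k/(\Delta+1)$ to exceed a constant, which may depend on $\ell$ in the second row.}
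\label{tab}
\end{table}

Two consequences are worth stating. First, one extra center lowers the true ratio by $\beta_\ell\ln\ln k+O(1)$ for every $\ell\le2$. This effect was previously established for the true ratio only in metric $k$-median. Second, Kaplan and Naori asked whether $k$-median++ with $\Delta=1$ performs better in Euclidean space than in general metrics. We show that the difference is at most $O(1/\log k)$, even on the real line.

The upper bounds come from a statement about individual inputs (Theorem~\ref{thm:main}). Let $\psi(P)$ be the expected cost of serving a cluster $P$ from a uniformly random point of $P$. In Euclidean space with $\ell\le2$, and in every metric space with $\ell\le1$, \emph{every} partition of the input into $k$ clusters satisfies
\begin{equation}\label{eq:oracle}
\E[\cost(C_{\rm final})]\le\bigl(B+\min\{18,\,O(1/B)\}\bigr)\sum_{i=1}^k\psi(P_i).
\end{equation}
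In an arbitrary metric space with $\ell\le2$, the same holds with an extra factor $9/8$. Thus the tendency of $D^\ell$-sampling to pick outlying points costs essentially nothing in~\eqref{eq:oracle}. The loss comes from wasted samples.

The $k$-means exponent is the last one for which this is true (Theorem~\ref{thm:large}). For every $\ell>2$, inequality~\eqref{eq:oracle} fails on the line by a constant factor. For every $\ell>3$, the leading constant in general metrics is strictly larger than $2^\ell$. For large $\ell$ it is $\Theta(3^\ell)$, which shows that the upper bounds of~\cite{KN26} have the right order also when $k$ is large.

\subsection{Overview of the Analysis}

Fix a partition into $k$ clusters. A sample is a \emph{hit} if it is the first one in its cluster, and a \emph{miss} otherwise. Following Dasgupta~\cite{Das13}, we think of a miss as costing a \emph{price} $L$, the average cost of the clusters that have not been hit.

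\paragraph{Repair.}
The analysis in~\cite{KN26} bounds the cost of a cluster once and charges that amount for the rest of the run. Their constant $2.618$ is optimal for this method. Reddy~\cite{Red26} observed that a cluster with a poor center tends to be sampled again, which repairs it. He showed that the misses incurred before the repair can be paid for by the time the cluster spent waiting for its first hit. We use his idea in a form that needs no Euclidean structure. Each cluster carries a potential $V(t,L)$, where the \emph{clock} $t$ measures how much of the run remains. This potential is a minimum of linear functions $at+bL$.

\paragraph{Extra centers.}
When $\Delta>0$, only some of the misses should be charged. We take the charging rule from the payment function of~\cite{KN26}. Their argument relies on a bound for the mass of the misses that is valid at every step. No such bound is available with the right constant, since a cluster that awaits repair exceeds its share. Instead, we compare the cost $v$ of each cluster with the slope $a$ of its potential. Repairs pay for $(v-a)_+$, and the remaining terms, involving $\min\{v,a\}$, combine into a negative square.

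\paragraph{The final cost of a cluster.}
So far the analysis loses an additive constant, because it must also pay for each cluster's own final cost. Lemma~\ref{lem:refined} shows that when $t$ is large, this cost can be absorbed into the repair argument with a little to spare. A cluster that has not yet been hit saves up this surplus, and the savings cover a hit that comes late. In general metrics the surplus is a constant per unit of clock, and this gives the exact formula.

\subsection{Additional Related Work}

Constant-factor guarantees for $\Delta=\Omega(k)$ are due to Aggarwal, Deshpande, and Kannan~\cite{ADK09} and to Wei~\cite{Wei16}. Brunsch and R\"oglin~\cite{BR13} showed that a logarithmic ratio can occur with high probability. Rozho\v{n}~\cite{Roz26} showed that the ratio is constant with constant probability when $k$ itself is random. The balancing method of~\cite{KN26} originates in the analysis of online facility location by Kaplan, Naori, and Raz~\cite{KNR23}. Our proofs do not use it. Some of our lower bounds use exponential clocks, which were applied to $k$-means++ in~\cite{MRS20}.

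\section{Preliminaries}

For $Y\subseteq X$, let $\cost(Y,C)=\sum_{x\in Y}d(x,C)^\ell$, and let $\OPT$ be the least cost of $X$ with $k$ centers from the ambient space. Given the current centers $C$, we write $D(x)=d(x,C)$ and call $D(x)^\ell$ the \emph{mass} of $x$. The algorithm stops after $k+\Delta$ samples, or earlier if the cost is zero, and returns $C_{\rm final}$. We let $\APX_{k,\Delta}$ be the supremum of $\E[\cost(X,C_{\rm final})]/\OPT$ over all Euclidean inputs, or over all metric inputs, depending on the setting.

For $\Delta\ge1$, the \emph{equal-mass process} of~\cite{KN26} starts with $r$ items. When $j$ items remain, a step removes one with probability $j/(j+\Delta)$, and is otherwise a miss. Let $J_{r,s}$ be the number of items left after $s$ steps, and put
\[
R_{r,s}=\E[J_{r,s}],\qquad p_{r,s}=\E\Bigl[\frac{J_{r,s}}{\Delta+J_{r,s}}\Bigr],\qquad
B_{k,\Delta}=1+\frac{R_{k-1,k+\Delta-1}}{\Delta}.
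\]
For $\Delta=0$, put $B_{k,0}=1+H_{k-1}$. We use the estimate~\eqref{eq:B} from~\cite[Section~4.4]{KN26}, and the following bounds from the same paper.
\begin{enumerate}
\item[(K1)] For all $\ell>0$, $k$, and $\Delta$, we have $\APX_{k,\Delta}\ge2^\ell B$ in general metrics and $\APX_{k,\Delta}\ge2^{\ell/2}B$ in Euclidean space. Also, $\APX_{k,0}\ge2B$ in Euclidean space.
\item[(K2)] For $\ell>1$, we have $\APX_{k,\Delta}\le(3^{\ell-1}+2^\ell)B$ in general metrics.
\end{enumerate}

\section{Repairing a Cluster}\label{sec:cluster}

Fix a nonempty cluster $P\subseteq X$. For a point $z$, let $c(z)=\sum_{y\in P}d(y,z)^\ell$, so that $\psi(P)$ is the average of $c$ over $P$. For $\eta\in[0,1)$, we say that $\gamma$ is \emph{$\eta$-admissible} for $P$ if
\[
\frac1{|P|}\sum_{z\in P}\max\Bigl\{c(z),\ \frac{(1+\eta)\gamma}2\Bigr\}\le\gamma .
\]
We say \emph{admissible} when $\eta=0$. An $\eta$-admissible value is admissible, and is at least $\psi(P)$.

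\begin{lemma}\label{lem:admissible}
Let $0<\ell\le2$, let $o$ be any point of the space, and let $\phi=c(o)$.
\begin{enumerate}
\item[(a)] If the space is Euclidean or $\ell\le1$, then $\psi(P)$ is admissible and $\psi(P)\le2\phi$.
\item[(b)] In every metric space, $\frac98\psi(P)$ is admissible.
\item[(c)] For $1<\ell\le2$, the value $2^\ell\phi$ is $\eta_\ell$-admissible, where $\eta_\ell>0$ depends only on $\ell$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:admissible}. For $\ell\le2$, the function $d^{\ell/2}$ is a metric, and its square gives the same masses and costs as $d^\ell$. We may therefore \emph{assume that $\ell=2$} in the rest of this section and in the proof of Theorem~\ref{thm:main}.

\paragraph{Excess and deficit.}
Fix an $\eta$-admissible $\gamma$. Let $\hat c(z)$ be $\max\{c(z),(1+\eta)\gamma/2\}$ plus the nonnegative constant that makes its average over $P$ equal to $\gamma$. Define
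\[
e(z)=(\hat c(z)-\gamma)_+,\qquad f(z)=(\gamma-\hat c(z))_+\le\frac{(1-\eta)\gamma}2 .
\]
A point is \emph{outer} if $e(z)>0$ and \emph{inner} if $f(z)>0$. Let $I$ be the set of inner points. The sums of $e$ and $f$ over $P$ are equal, and we denote them by $S$. For an outer point $z$, let
\[
\rho(z)=\sum_{y\in I}d(y,z)^2 .
\]
This is positive, because $I$ is then nonempty and its points lie at other locations than $z$.

\paragraph{The potential.}
Let $C$ be the current centers, and let $v=\cost(P,C)$. For $t,L\ge0$, define $V(t,L)$ as the minimum of $at+bL$ over the following pairs $(a,b)$, which we call \emph{estimates}:
\begin{itemize}
\item the \emph{current} estimate $(v,0)$;
\item the \emph{restart} estimate $(\gamma,1)$;
\item for every outer $z\in P\cap C$ and every $\xi\in[0,1]$, the \emph{anchor} estimate
\[
\Bigl(\gamma+e(z)\xi,\ \ \frac{e(z)\chi(\xi)}{\rho(z)}\Bigr),\qquad\text{where }\chi(\xi)=1-\xi+\xi\ln\xi .
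\]
\end{itemize}
All coefficients are nonnegative, so $V$ is nondecreasing in both arguments. If $(a,b)$ is an estimate now, then $V(t,L)\le at+bL$ continues to hold for all $t,L$ after more centers are added. We write $v^z$ and $V^z$ for the values of $v$ and $V$ after adding the center $z$. We will use the expansion
\begin{equation}\label{eq:chi}
\chi\bigl((1-\alpha)^2\bigr)=2\alpha^2-\sum_{n\ge3}\frac{4\alpha^n}{n(n-1)(n-2)}\le2\alpha^2\Bigl(1-\frac\alpha3\Bigr)\qquad(0\le\alpha\le1).
\end{equation}

The first inequality in the next lemma is the classical bound of~\cite{AV07}. The second is a version of Reddy's repair argument. The pairing of excess with deficit and the way the triangle inequality is split are taken from~\cite{Red26}.

\begin{lemma}\label{lem:first}
For every nonempty $C$ and all $t,L\ge0$,
\[
\sum_{z\in P}D(z)^2v^z\le4\gamma v
\qquad\text{and}\qquad
\sum_{z\in P}D(z)^2V^z(t,L)\le\gamma(vt+L).
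\]
\end{lemma}

\begin{proof}
Averaging $D(z)^2\le2D(y)^2+2d(y,z)^2$ over $y\in P$ gives $D(z)^2\le2(v+c(z))/|P|$. Since $v^z\le\min\{v,c(z)\}$, we get $D(z)^2v^z\le4vc(z)/|P|$. Summing over $z$ proves the first inequality.

If $z$ is not outer, the current estimate gives $V^z\le(\gamma-f(z))t$. This proves the second inequality when $S=0$, so assume $S>0$. Give each pair of an inner $y$ and an outer $z$ the weight $\nu(y,z)=f(y)e(z)/S$. The marginals of $\nu$ are $f$ and $e$. The bound on $f$ gives
\begin{equation}\label{eq:budget}
\sum_{y,z}\nu(y,z)\,\frac{2d(y,z)^2}{\rho(z)}\le(1-\eta)\gamma .
\end{equation}
For such a pair, write $d=d(y,z)$ and $F=D(y)+d$, so that $D(z)\le F$. Choose any $\lambda=\lambda(y,z)\in[0,F]$, and use the anchor estimate of $z$ with $\xi=(1-\lambda/F)^2$. By~\eqref{eq:chi},
\[
D(z)^2\bigl(V^z-\gamma t\bigr)\le e(z)\Bigl[(F-\lambda)^2t+2\lambda^2\Bigl(1-\frac\lambda{3F}\Bigr)\frac L{\rho(z)}\Bigr].
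\]
We average this over $y$ with weights $f(y)/S$, sum over $z$, and add the bounds for the points that are not outer. The result is
\begin{equation}\label{eq:pairs}
\sum_{z\in P}D(z)^2V^z-\gamma vt\le\sum_{y,z}\nu(y,z)\,Q(y,z),
\end{equation}
where
\[
Q=\bigl((F-\lambda)^2-D(y)^2\bigr)t+2\lambda^2\Bigl(1-\frac\lambda{3F}\Bigr)\frac L{\rho(z)} .
\]
The choice $\lambda=d$ gives $Q\le2d^2L/\rho(z)$, and~\eqref{eq:budget} completes the proof.
\end{proof}

Next we consider further samples from $P$. They pay for the amount by which the cost of $P$ exceeds the slope of its potential.

\begin{lemma}\label{lem:repair}
For every nonempty $C$ and all $t,L\ge0$, there is an estimate $(a,b)$ with $V(t,L)=at+bL$ such that, for every $t'\ge0$ with $t-1\le t'\le t$,
\[
\sum_{y\in P}D(y)^2\Bigl[v^y+V^y(t',L)-(v+at'+bL)\Bigr]\le-(v-a)_+L .
\]
\end{lemma}

\begin{proof}
Choose a minimizing estimate, preferring the current estimate and then the restart estimate. Let $\Sigma$ be the left-hand side. Every term of $\Sigma$ is nonpositive, so it suffices to prove $\Sigma\le(a-v)L$. For the current estimate this is immediate. For the restart estimate, $v^y\le v$ and Lemma~\ref{lem:first} give $\Sigma\le\gamma(vt'+L)-v(\gamma t'+L)=(\gamma-v)L$.

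Suppose that we chose an anchor estimate of $z$. By the order of preference, $t>0$ and $L>0$. The minimizing parameter is $\xi=\exp(-\rho(z)t/L)$, and so
\[
g:=V(t,L)-\gamma t=\frac{e(z)(1-\xi)L}{\rho(z)} .
\]
Comparison with the restart estimate gives $g\le L$, and comparison with the current estimate gives $\gamma\le a\le v$.

Sampling an inner point $y$ leaves $v^y\le\gamma$, and hence $v^y+V^y(t',L)\le\gamma(1+t')$. Since $v\ge a$ and $1+t'\ge t$, the bracket in $\Sigma$ is then at most $-(a-\gamma)t-bL=-g$. It follows that
\[
\Sigma+vL\le\sum_{y\in P}D(y)^2\bigl(L-g\one_I(y)\bigr)\le\sum_{y\in P}d(y,z)^2\bigl(L-g\one_I(y)\bigr)\le(\gamma+e(z))L-g\rho(z)=aL .
\]
The second inequality uses $z\in C$ and $g\le L$.
\end{proof}

When $t$ is large, the cost $v^z$ can be included in the second bound of Lemma~\ref{lem:first} at almost no charge. This is the step that removes the additive constant from our final bounds.

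\begin{lemma}\label{lem:refined}
There is an absolute constant $K\ge6$ such that, for every nonempty $C$, all $t\ge K$, and all $L\ge0$, the sum $\sum_{z\in P}D(z)^2\bigl(v^z+V^z(t,L)\bigr)$ is at most each of
\begin{gather}
\gamma v(1+t)+(1-\eta)(1+K/t)^2\gamma L,\label{eq:ref1}\\
\gamma v(1+t+K/t)+(1-6/t)\gamma L.\label{eq:ref2}
\end{gather}
\end{lemma}

\begin{proof}
If $v\le\gamma$ or $S=0$, then $v^z\le\gamma$ for all $z$, and the current estimate gives both bounds. So assume $v>\gamma$ and $S>0$. The statement is homogeneous. We give each point of $P$ weight $1/|P|$, divide $L$ by $|P|$, and rescale so that $\gamma=1$. Sums over $P$ now become averages.

By Minkowski's inequality, for all $y,z\in P$,
\begin{equation}\label{eq:mink}
\sqrt v\le\sqrt{c(y)}+D(y),\qquad d(y,z)\le\sqrt{c(y)}+\sqrt{c(z)} .
\end{equation}
Let $\varepsilon=1/300$, let $N$ be the set of inner points with $D(y)<\varepsilon$, and let $\mu$ be the total weight of $N$. Since $v>1$, the first inequality in~\eqref{eq:mink} shows that $f(y)\le2\varepsilon$ on $N$.

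\emph{The cost after the sample.}
If $D(z)^2\ge1/2$ and $y\in N$, then $d(y,z)^2-D(y)^2\ge1/4$. For such $z$ we thus have $v^z\le c(z)-\mu/4$. Combining this with $v^z\le c(z)$ and $v^z\le v$, we get for every $z$ that
\[
v^z\le1+\min\{e(z),v\}-f(z)-\frac\mu4\one[D(z)^2\ge1/2].
\]
The points with $D(z)^2\ge1/2$ have total mass at least $v-1/2\ge1/2$. Moreover, $17\sum_{y\in N}f(y)\le34\varepsilon\mu\le\mu/8$. Multiplying by $D(z)^2$ and summing therefore gives
\begin{equation}\label{eq:own}
\sum_zD(z)^2v^z-v\le\sum_{y,z}\nu(y,z)\,Y(y,z),
\end{equation}
where
\[
Y=D(z)^2\min\Bigl\{1,\frac v{e(z)}\Bigr\}-D(y)^2-17\cdot\one_N(y).
\]
We claim that, with $K_1=10+16/\varepsilon^2$ and $d=d(y,z)$,
\begin{equation}\label{eq:Y}
Y\le K_1D(y)\min\{d,D(y)\}.
\end{equation}
If $d\le D(y)$, then $Y\le(D(y)+d)^2-D(y)^2\le3D(y)d$. Suppose that $d>D(y)$. By~\eqref{eq:mink}, $d^2\le4+2e(z)$ and $v\le2+2D(y)^2$. Hence
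\[
D(z)^2\min\{1,v/e(z)\}\le2D(y)^2+8+4v\le16+10D(y)^2 .
\]
This is at most $17$ if $y\in N$, and at most $K_1D(y)^2$ otherwise. The claim follows.

By~\eqref{eq:pairs} and~\eqref{eq:own}, it remains to bound $Y+Q$ for each pair, with a suitable $\lambda$. Let $K_2=9K_1+18$ and $K=2K_2(K_1+18)$.

\emph{Proof of~\eqref{eq:ref1}.}
Take $\lambda=\min\{F,(1+K_1/t)d\}$, so that $F-\lambda=(D(y)-K_1d/t)_+$. Then $(D(y)^2-(F-\lambda)^2)t$ is at least $K_1D(y)d$ if $F>\lambda$, and it equals $tD(y)^2$ otherwise. In both cases it is at least $Y$, by~\eqref{eq:Y}. Since $\lambda\ge d$, we obtain
\begin{equation}\label{eq:choice1}
Y+Q\le\Bigl(1+\frac{K_1}t\Bigr)^2\Bigl(1-\frac d{3F}\Bigr)\frac{2d^2L}{\rho(z)} .
\end{equation}
Summing with~\eqref{eq:budget} gives~\eqref{eq:ref1}.

\emph{Proof of~\eqref{eq:ref2}.}
If $d/F\ge K_2/t$, we keep the same $\lambda$. The product of the first two factors in~\eqref{eq:choice1} is at most $(1+3K_1/t)(1-(3K_1+6)/t)\le1-6/t$.

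If $d/F<K_2/t$, then $d\le D(y)$ and $d\le2K_2D(y)/t$. Here we take $\lambda=(1-6/t)d$. Then $((F-\lambda)^2-D(y)^2)t\le18D(y)d$, and $Y\le K_1D(y)d$. In both cases,
\[
Y+Q\le\frac KtD(y)^2+\Bigl(1-\frac6t\Bigr)\frac{2d^2L}{\rho(z)} .
\]
Now sum over the pairs, using~\eqref{eq:budget} and $\sum_yf(y)D(y)^2\le v$.
\end{proof}

\section{Analysis of the Sampling Process}

\begin{theorem}\label{thm:main}
Let $0<\ell\le2$, and let $P_1,\ldots,P_k$ be any partition of $X$ into nonempty clusters. If $\gamma_i$ is admissible for $P_i$ for every $i$, then
\[
\E[\cost(X,C_{\rm final})]\le\Bigl(B+\min\Bigl\{18,\frac{C_0}B\Bigr\}\Bigr)\sum_{i=1}^k\gamma_i ,
\]
where $C_0$ is an absolute constant. If every $\gamma_i$ is $\eta$-admissible for some $\eta>0$, and $B$ exceeds a constant depending only on $\eta$, then
\[
\E[\cost(X,C_{\rm final})]\le B\sum_{i=1}^k\gamma_i .
\]
\end{theorem}

Together with Lemma~\ref{lem:admissible}, this gives~\eqref{eq:oracle} and its variant with the factor $9/8$. It also gives our bounds on the ratio.

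\begin{theorem}\label{thm:ratio}
For all $0<\ell\le2$, $k\ge1$, and $\Delta\ge0$, we have $|\APX_{k,\Delta}-\beta_\ell B|=O(1/B)$ in both settings, with an absolute implied constant. For each $1<\ell\le2$ there is a constant $C_\ell$ such that, in general metrics,
\[
\APX_{k,\Delta}=2^\ell B_{k,\Delta}\qquad\text{whenever }k\ge C_\ell(\Delta+1).
\]
\end{theorem}

\begin{proof}
We may assume $|X|\ge k$, and that an optimal solution has $k$ nonempty clusters. Apply Theorem~\ref{thm:main} to these clusters, with the values $\gamma_i$ from part (a) or (c) of Lemma~\ref{lem:admissible}. This gives the upper bounds, since $B\to\infty$ as $k/(\Delta+1)\to\infty$. The lower bounds follow from (K1) and from Theorem~\ref{thm:line} below.
\end{proof}

We first define the clock, and then prove Theorem~\ref{thm:main}.

\subsection{The Clock}

Consider a state after the first sample. Call a cluster \emph{covered} if it contains a center. Let $r$ be the number of uncovered clusters and $s$ the number of samples left. The number of misses so far is $m=r+\Delta-s$. We define a weight $u$ and a clock $t$ by
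\[
u=mp_{r,s},\quad t=\frac{R_{r,s}-mp_{r,s}}\Delta\quad\text{if }\Delta\ge1,
\qquad\qquad
u=m,\quad t=H_r\quad\text{if }\Delta=0 .
\]
For $\Delta\ge1$, these are the two coefficients in the payment function of~\cite{KN26}. We have $t\ge0$, because $\Delta+J_{r,s}\ge m$. Right after the first sample, $u=0$ and $t=t_0:=B-1$. When $s=0$, we have $u=r$. Let $u',t'$ be the values after a miss, and let $u^-,t^-$ be the values after a hit.

\begin{lemma}\label{lem:clock}
Let $r,s\ge1$ and $m\ge0$. There are $\kappa,\sigma\in[0,1]$ such that
\[
u'-u=\kappa+2\Delta\sigma\le1,\qquad t-t'=\sigma,\qquad r(u-u^-)=\Delta^2\sigma,\qquad r(t-t^-)=\kappa .
\]
Moreover, $t^-\le r-1$ and $\kappa\ge1-4/(1+t)$. For $\Delta\ge1$, we also have $\Var J_{r,s}\le\Delta+R_{r,s}$.
\end{lemma}

\begin{proof}
For $\Delta=0$, take $\kappa=1$ and $\sigma=0$. Now let $\Delta\ge1$. Write $J'=J_{r,s-1}$, $q=J'/(\Delta+J')$, $p=p_{r,s}$, and $p'=p_{r,s-1}=\E[q]$. Conditioning on the last step gives
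\[
R_{r,s-1}-R_{r,s}=p',\qquad p'-p=\E\Bigl[\frac{q(1-q)}{\Delta+J'-1}\Bigr],
\]
where the term with $J'=0$ is zero. Put $\zeta=m(p'-p)$. Since $m\le\Delta+J'-1$, we have $0\le\zeta\le\E[q(1-q)]\le\min\{p',1-p'\}$. Conditioning on the first step instead gives
\[
r(R_{r,s}-R_{r-1,s-1})=\Delta p',\qquad r(p-p_{r-1,s-1})=\Delta(p'-p).
\]
The four identities follow with $\kappa=p'-\zeta$ and $\sigma=\zeta/\Delta$, and $u'-u=p'+\zeta\le1$. Also, $t^-\le R_{r-1,s-1}/\Delta\le r-1$.

For the variance, run the process from $j$ items and from $j-1$ items with the same uniform random number at each step. The two counts always differ by $0$ or $1$, so $0\le R_{j,s'}-R_{j-1,s'}\le1$ for all $s'$. Each increment of the Doob martingale of $J_{r,s}$ thus takes two values at most $1$ apart. Its conditional variance is at most the probability of a miss at that step. Hence $\Var J_{r,s}$ is at most the expected number of misses, which is $\Delta+R_{r,s}-m$.

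Finally, let $Z=\Delta+J_{r,s}\ge1$ and $\bar Z=\E[Z]\ge\Delta(1+t)$. Then
\[
\E\Bigl[\frac1Z\Bigr]=\frac1{\bar Z}+\E\Bigl[\frac{(Z-\bar Z)^2}{\bar Z^2Z}\Bigr]\le\frac2{\bar Z}.
\]
So $1-p=\Delta\E[1/Z]\le2/(1+t)$, and $1-\kappa\le2(1-p')\le2(1-p)\le4/(1+t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M$ and $U$ be the total costs of the covered and the uncovered clusters. Let $L=U/r$, with $L=0$ if $r=0$. Let $h$ be a nondecreasing function on $[0,t_0]$ with $h(t_0)\ge1+t_0$ and $h\ge0$, to be chosen later. With $v_P=\cost(P,C)$, define
\[
\Phi=uL+\sum_{P\text{ covered}}\bigl(v_P+V_P(t,L)\bigr)+\sum_{P\text{ uncovered}}\gamma_Ph(t).
\]
At the end of the run, either the cost is zero or $uL=U$. In both cases $\Phi$ is at least the final cost. The first center is uniform in its cluster $P$, and $v_P+V_P\le(1+t_0)v_P$. So after the first sample, $\E[\Phi]\le h(t_0)\sum_P\gamma_P$. It suffices to choose $h$ so that $\Phi$ is a supermartingale.

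If $r=0$, then $t=L=0$ and $\Phi$ is the current cost, which cannot increase. Fix a state with $r,s\ge1$. The \emph{drift} of a quantity is the sum, over $y\in X$, of $D(y)^2$ times its change when $y$ is sampled. We must show that $\Phi$ has nonpositive drift.

A miss does not increase $L$. After a hit of $P$, the new value of $L$ is at most $L_P=(U-v_P)/(r-1)$, where $L_P=0$ if $r=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:price}
\sum_{P\text{ uncovered}}v_PL_P\le UL .
\end{equation}

\paragraph{The covered clusters.}
By~\eqref{eq:price} and Lemma~\ref{lem:clock}, the drift of $uL$ is at most
\[
(\kappa+2\Delta\sigma)ML-\Delta^2\sigma L^2 .
\]
For a covered cluster $P$, let $(a_P,b_P)$ be the estimate given by Lemma~\ref{lem:repair}. This estimate remains an upper bound after the sample. By~\eqref{eq:price}, hits contribute at most $-a_P(t-t^-)U=-a_P\kappa L$ to the drift of $v_P+V_P$. By Lemma~\ref{lem:repair}, misses contribute at most $-a_P\sigma M-(v_P-a_P)_+L$.

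Let $A=\sum_{P\text{ covered}}\min\{v_P,a_P\}$. Then $M=A+\sum_P(v_P-a_P)_+$ and $\sum_Pa_P\ge A$. Since $\kappa+2\Delta\sigma\le1$, the terms $(v_P-a_P)_+$ have a nonpositive total coefficient. The drift of $uL$ and of the currently covered clusters is therefore at most
\[
(\kappa+2\Delta\sigma)AL-\Delta^2\sigma L^2-\kappa AL-\sigma A^2=-\sigma(A-\Delta L)^2\le0 .
\]

\paragraph{The uncovered clusters.}
Fix an uncovered cluster $P$, and write $v=v_P$, $\gamma=\gamma_P$, and $\tau=t^-$. Misses do not increase its term in $\Phi$. A hit of another cluster changes the term to $\gamma h(\tau)$. Its drift is therefore nonpositive provided that
\begin{equation}\label{eq:goal}
\sum_{z\in P}D(z)^2\bigl(v^z+V^z(\tau,L_P)\bigr)\le\gamma v\,h(\tau)+\gamma\bigl(h(t)-h(\tau)\bigr)U .
\end{equation}
Let $\theta=\kappa(r-1)/r$. Since $L_P\le U/(r-1)$, Lemma~\ref{lem:clock} gives
\begin{equation}\label{eq:theta}
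(t-\tau)U=\kappa L\ge\theta L_P,\qquad(1-\theta)\tau\le(1-\kappa)\tau+\frac\tau r\le5 .
\end{equation}
We verify~\eqref{eq:goal} for three choices of $h$.

\emph{First, let $h(t)=t+19$.}
Lemma~\ref{lem:first} bounds $\sum_zD(z)^2V^z$ by $\gamma(v\tau+L_P)$. Since $V^z\le v^z\tau$, it also bounds this sum by $4\gamma v\tau$. Average the two bounds with weights $\theta$ and $1-\theta$. The left-hand side of~\eqref{eq:goal} is then at most
\[
4\gamma v+\gamma v\tau+3(1-\theta)\tau\gamma v+\gamma\theta L_P\le\gamma v(\tau+19)+\gamma(t-\tau)U,
\]
as required. This proves the bound $h(t_0)=B+18$. It also proves the bound $B+C_0/B$ when $B$ is bounded, so from now on we assume that $t_0$ is large.

\emph{Second, let $h(t)=1+t+K/t_0+\ln\frac{1+t_0}{1+t}$.}
If $\tau<2K$, the left-hand side of~\eqref{eq:goal} is at most $4\gamma v(1+2K)$ by Lemma~\ref{lem:first}. This is at most $\gamma v\,h(\tau)$ once $t_0$ exceeds an absolute constant.

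Suppose that $\tau\ge2K$. Since $K/x^2\le1/(1+x)$ for $x\ge2K$, integrating from $\tau$ to $t_0$ gives $h(\tau)\ge1+\tau+K/\tau$. Also, $h'\ge1-1/\tau$ on $[\tau,t]$, so~\eqref{eq:theta} gives
\[
\bigl(h(t)-h(\tau)\bigr)U\ge(1-1/\tau)(1-5/\tau)L_P\ge(1-6/\tau)L_P .
\]
Now~\eqref{eq:goal} follows from~\eqref{eq:ref2}. This proves the bound $h(t_0)=B+K/t_0$.

\emph{Third, for $\eta>0$, let $h(t)=1+t+\frac\eta4(t_0-t)$.}
Choose $\tau_\eta\ge K$ such that $(1-\eta)(1+K/\tau)^2\le(1-\eta/4)(1-5/\tau)$ for all $\tau\ge\tau_\eta$. For these $\tau$, inequality~\eqref{eq:goal} follows from~\eqref{eq:ref1} and~\eqref{eq:theta}. For $\tau<\tau_\eta$, the left-hand side is at most $4\gamma v(1+\tau_\eta)$. This is at most $\gamma v\,h(\tau)$ once $t_0\ge16(1+\tau_\eta)/\eta$. This proves the bound $h(t_0)=B$, and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Lower Bounds}\label{sec:lower}

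We allow points to have positive weights. The sampling probabilities and costs are continuous in the weights, so weighted inputs can be approximated by multisets.

Our instances consist of $G$ copies of a small weighted point set, called a \emph{gadget}, and $r$ \emph{singletons}. In the \emph{separated process}, the first $G$ samples choose one center in each gadget, independently and proportionally to weight. After that, the mass of a gadget point is measured only to the centers in its own gadget, and every unsampled singleton has a fixed mass $w$.

This process is a limit of runs of the algorithm. For a gadget on the line, translate the $i$th copy by $i\Lambda$, and place the $j$th singleton at $-\Lambda^{j+1}$ with weight $w\Lambda^{-(j+1)\ell}$. As $\Lambda\to\infty$, the first center lies in a gadget with probability tending to $1$. The mass of a gadget without a center tends to infinity, and its points become equally far from the centers in relative terms. The mass of an unsampled singleton tends to $w$, whichever other singletons have been sampled. In a general metric, we put the copies and the singletons at mutual distance $\Lambda$, and give the singletons weight $w\Lambda^{-\ell}$. Lower bounds on the expected cost of the separated process therefore carry over to the algorithm.

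For $\Delta=0$, the Euclidean construction in~\cite{KN26} uses one cluster with a heavy point and a light point. Extra centers quickly exhaust such a cluster. We use many copies of it.

\begin{theorem}\label{thm:line}
For every $\ell>0$ and $\Delta\ge1$, we have $\APX_{k,\Delta}\ge2B-O(1/B)$, even on the real line.
\end{theorem}

\begin{proof}
The claim is trivial when $B$ is bounded, so assume that $\lambda=\ln(k/\Delta)$ is large. By~\eqref{eq:B}, $\lambda/2\le B\le\lambda$. The gadget has weight $n=\lceil\lambda^2\rceil$ at $0$ and weight $1$ at $1$. Take $G=\lceil k/\lambda\rceil$ gadgets and $r=k-G$ singletons, so that $\OPT\le G$. Let $A=(2-4/\lambda^2)G$ and $w=A/\Delta$.

After its first sample, a gadget has mass $1$ with probability $n/(n+1)$, and mass $n$ otherwise. This mass has mean at least $2-2/\lambda^2$ and variance at most $n$. By Chebyshev's inequality, the gadgets have total mass at least $(2-3/\lambda^2)G$ with probability $1-O(\lambda^7\exp(-\lambda))$. Condition on any outcome with this property. Each further sample from a gadget is a miss, and removes mass at most $n$. So the gadgets keep mass at least $A$ as long as there have been at most $m^*=\lfloor G/(n\lambda^2)\rfloor$ misses.

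There are $r+\Delta$ samples left. If $m$ of them are misses, then $m-\Delta$ singletons remain. The final cost is at least $A+w(m-\Delta)=wm$ if $m\le m^*$, and at least $w(m^*-\Delta)$ otherwise.

Couple these samples with the equal-mass process on $r$ items, using the same uniform random number at each step. Suppose that both processes have the same number of items left and there have been at most $m^*$ misses. Then a miss of the equal-mass process forces a miss of the separated process. Hence $m\ge\min\{Z,m^*\}$, where $Z=\Delta+J_{r,r+\Delta}$ is the number of misses of the equal-mass process.

Let $B'=B_{r+1,\Delta}$. We have $\E[Z]=\Delta B'$, and $\Var Z\le\Delta B'$ by Lemma~\ref{lem:clock}. Since $m^*=\Omega(\Delta\exp(\lambda)/\lambda^5)$,
\[
\E[\min\{Z,m^*-\Delta\}]\ge\E[Z]-\frac{\Var Z}{m^*-\Delta-\E[Z]}\ge\Delta B'\bigl(1-O(\lambda^5\exp(-\lambda))\bigr).
\]
The ratio is therefore at least $2B'-O(1/\lambda)$. Finally, Lemma~\ref{lem:clock} with $m=0$ gives $B_{j+1,\Delta}-B_{j,\Delta}\le1/j$ for every $j\ge1$. So $0\le B-B'\le H_{k-1}-H_r=O(1/\lambda)$.
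\end{proof}

For larger exponents, a poor first center can cause more misses than the waiting time pays for.

\begin{theorem}\label{thm:large}
Let $\lambda=\ln(k/(\Delta+1))$.
\begin{enumerate}
\item[(a)] For every $\ell>2$ there is $\varepsilon>0$ such that, for all sufficiently large $\lambda$, some input on the line and some partition of it satisfy $\E[\cost(X,C_{\rm final})]\ge(1+\varepsilon)B\sum_i\psi(P_i)>0$.
\item[(b)] For every $\ell>3$ there is $\varepsilon>0$ such that, for all sufficiently large $\lambda$, we have $\APX_{k,\Delta}\ge(2^\ell+\varepsilon)B$ in general metrics.
\item[(c)] If $\lambda$ exceeds an absolute constant, then $\APX_{k,\Delta}\ge3^\ell\lambda/12$ on the line for every $\ell\ge1$. With (K2), this gives $\APX_{k,\Delta}=\Theta(3^\ell B)$ in both settings.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:large}.

\section{Discussion}

For $\ell\le2$ and $\Delta=o(k)$, the approximation ratio of $D^\ell$-sampling is now known up to a vanishing additive term, in Euclidean space and in general metrics. In all these cases it is given by the equal-mass process, multiplied by the worst-case cost of a uniformly random center.

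Our results are asymptotic in $k/(\Delta+1)$. The constants $C_0$ and $C_\ell$ produced by the proof are very large, and for moderate values of $k/\Delta$ the numerical bounds of~\cite{KN26} are better than ours. We have not determined the ratio when $\Delta$ is comparable to $k$. Some error term is necessary in Euclidean space, since the ratio for $k=2$ and $\Delta=0$ is $5$ while $2B_{2,0}=4$~\cite{KN26,Red26}. For metric $k$-means we know of no such example. Is the ratio exactly $4B_{k,\Delta}$ for all $k$ and $\Delta$?

Two other questions remain. In general metrics, the leading constant equals $2^\ell$ for $1\le\ell\le2$ and exceeds it for $\ell>3$. We conjecture that the transition is at $\ell=3$. We also do not know whether the factor $9/8$ is needed to extend~\eqref{eq:oracle} to all metric spaces.

\appendix

\section{Admissible Values}\label{app:admissible}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
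(a) It suffices to show that $\psi(P)\le2c(z)$ for every $z\in P\cup\{o\}$. For $\ell\le1$, this is the triangle inequality for the metric $d^\ell$. In Euclidean space, Schoenberg's theorem~\cite{Sch38} maps $P\cup\{o\}$ to a Euclidean space so that $d^\ell$ becomes the squared distance. There, $\psi(P)$ is twice the cost of the centroid, and no point has smaller cost than the centroid.

(b) We may assume $\ell=2$. Let $\gamma=\frac98\psi(P)$, let $O=\{z\in P:c(z)>\gamma/2\}$, and let $p=|O|/|P|$. Let $A$ and $A'$ be the sums of $d(y,z)^2$ over $O\times O$ and over $O\times(P\setminus O)$. The triangle inequality through each point of $P\setminus O$ gives $(1-p)A\le4pA'$. Equivalently, $2(1+p)(A+A')\le(1+3p)(A+2A')$. Since $A+2A'\le|P|\psi(P)$ and $8(1+3p)\le9(1+p)^2$,
\[
\frac1{|P|}\sum_{z\in O}c(z)=\frac{A+A'}{|P|}\le\frac{1+3p}{2(1+p)}\,\psi(P)\le(1+p)\frac\gamma2 .
\]
The points outside $O$ add $(1-p)\gamma/2$, so $\gamma$ is admissible.

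(c) The case $\phi=0$ is trivial. Otherwise, let $r_z=d(z,o)$ and rescale so that the average of $r_z^\ell$ over $P$ is $1$. Convexity gives $(x+y)^\ell\le2^{\ell-1}(x^\ell+y^\ell)$ for $x,y\ge0$. By strict convexity, there is $\delta\in(0,1/17]$, depending only on $\ell$, such that
\[
(x+y)^\ell\le2^{\ell-1}(x^\ell+y^\ell)-\delta y^\ell\qquad\text{whenever }0\le x\le y/2 .
\]
Let $p$ be the fraction of points with $r_z<1/4$. We claim that
\[
c(z)/|P|\le2^{\ell-1}+(2^{\ell-1}-\delta p)\,r_z^\ell .
\]
If $r_z\ge1/2$, this follows by averaging the bounds on $(r_y+r_z)^\ell$ over $y$. If $r_z<1/2$, Minkowski's inequality gives $c(z)/|P|\le(1+r_z)^\ell\le2^{\ell-1}(1+r_z^\ell)-\delta$, which is stronger.

Add $\delta\one[r_z<1/4]$ to the right-hand side of the claim. The resulting function of $z$ has average $2^\ell$. It is everywhere at least $2^{\ell-1}+\delta$, since $r_z\ge1/4$ implies $(2^{\ell-1}-\delta p)r_z^\ell\ge(1-\delta)/16\ge\delta$. So $2^\ell\phi$ is $\eta_\ell$-admissible with $\eta_\ell=\delta/2^{\ell-1}$.
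\end{proof}

\section{Lower Bounds for Large Exponents}\label{app:large}

Each gadget here consists of a cluster $P$ and a \emph{hub}. The weight of the hub tends to infinity, so in the limit it is the first center of its gadget. We run the rest of the separated process in continuous time. Each point is sampled at a rate equal to its current mass. The order of the samples has the correct distribution, and the gadgets and singletons evolve independently.

\begin{lemma}\label{lem:gadget}
Suppose that the number $N$ of samples from $P$ by time $T$ satisfies $\E[N]\ge1+g$, where $g>0$. Let $\lambda=\ln(k/(\Delta+1))$. Then the separated process with $G=\lceil(\Delta+1)\lambda\rceil$ gadgets, $k-2G$ singletons, and a suitable $w$ has expected cost at least $(1-o(1))\,\lambda Gg/T$ as $\lambda\to\infty$. The $o(1)$ term depends only on $g$ and on the number of locations in $P$.
\end{lemma}

\begin{proof}
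Fix a small $\varepsilon>0$, let $r=k-2G$, and define $w$ by $r\exp(-wT)=(1-2\varepsilon)gG$. Then $wT=(1-o(1))\lambda$. By Chebyshev's inequality, two events hold at time $T$ with probability $1-o(1)$. The copies of $P$ have received at least $G+(1-\varepsilon/2)gG$ samples, and the number of unsampled singletons is within $\varepsilon gG/2$ of $(1-2\varepsilon)gG$.

Counting the hubs, at least $k+\varepsilon gG\ge k+\Delta$ points have then been sampled. So the algorithm has stopped by time $T$, and it leaves at least $(1-3\varepsilon)gG$ singletons of mass $w$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The hubs, the singletons, and the copies of $P$ form a partition into $k$ clusters, and only the copies of $P$ have nonzero cost. Since $B=(1+o(1))\lambda$, it suffices by Lemma~\ref{lem:gadget} to compare $g/T$ with the cost of one copy. In parts (a) and (b), $\ell$ is fixed, $x$ is a large parameter, and implied constants may depend on $\ell$.

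(a) Put the hub at $0$. Let $P$ have weight $n=x^2$ at $x$ and weight $1$ at $x+1$, so that $\psi(P)=2n/(n+1)<2$. Let $T=x^{-3}$.

The first sample from $P$ arrives after an exponential time of mean at most $x^{-\ell-2}$, which is $o(T/x)$ because $\ell>2$. The probability that it arrives after time $T$ is at most $\exp(-x^{\ell-1})$. Independently of its time, it is the light point with probability $(1+\ell/x+O(x^{-2}))/n$. The second sample then arrives at rate $n$. Otherwise the second sample arrives at rate $1$. Using $1-\exp(-y)\ge y-y^2/2$ and $nT=1/x$, we obtain
\[
\E[N]-1\ge T\Bigl(1+\Bigl(1+\frac\ell x\Bigr)\Bigl(1-\frac1{2x}\Bigr)-o(1/x)\Bigr).
\]
This exceeds $2T$ for large $x$.

(b) Let $\delta>0$ be a small constant, and let $T=\varepsilon'=\delta/x$. The cluster $P$ consists of the leaves of a star with center $o$. There are $n$ leaves of radius $1+\varepsilon'$ and $n$ leaves of radius $1-\varepsilon'$, each of weight $1/(2n)$. The distance between two leaves is the sum of their radii. The hub is at distance $x$ from $o$, at distance $x+1+\varepsilon'$ from the long leaves, and at distance $x-1+\varepsilon'$ from the short leaves. For large $x$ this is a metric. The cost of $P$ with center $o$ is $1+O(\delta^2x^{-2})$. We compute in the limit $n\to\infty$, in which the sampled leaves have negligible weight. A strict inequality in the limit also holds for some finite $n$.

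The first sample from $P$ arrives after an exponential time of mean $O(x^{-\ell})$, which is $o(Tx^{-2})$ because $\ell>3$. It is a long leaf with probability $\frac12+\frac\ell{2x}+O(x^{-2})$. As long as only long leaves have been sampled, $P$ has mass $2^\ell(1+\ell\varepsilon'/2+O(\varepsilon'^2))$. Once a short leaf has been sampled, it has mass $2^\ell(1-\ell\varepsilon'/2+O(\varepsilon'^2))$. The change from the first state to the second occurs by time $T$ with probability $O(T)$. Integrating the mass over time gives
\[
\E[N]-1\ge2^\ell T\Bigl(1+\frac{\ell^2\delta/2-O(\delta^2)-o(1)}{x^2}\Bigr).
\]
For small $\delta$ and then large $x$, this exceeds $2^\ell T$ times the cost of $P$ with center $o$.

(c) We use the three-point example that~\cite{KN26} gave for $k=2$. The hub is at $0$, and $P$ has weight $2^\ell$ at $3/2$ and weight $1$ at $3$. With a center at $2$, the cluster $P$ costs $2$. Let $T=2\cdot3^{-\ell}$. The point $3/2$ has mass $3^\ell$ until it is sampled, and the point $3$ has mass $3^\ell$ until either point is sampled. Hence
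\[
\E[N]\ge\bigl(1-\exp(-2)\bigr)+\tfrac12\bigl(1-\exp(-4)\bigr)>1.35 .
\]
Lemma~\ref{lem:gadget} with $g=0.35$ gives a ratio of at least $(1-o(1))\cdot0.35\cdot3^\ell\lambda/4$, where the $o(1)$ term does not depend on $\ell$. This exceeds $3^\ell\lambda/12$ for large $\lambda$.
\end{proof}

\end{document}
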